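# Squaring the generators: a short proof of Powell's theorem on functors on free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell proved that, over $\mathbb Q$, pro-polynomial functors on finitely generated free groups are equivalent to right modules over the PROP of the Lie operad. We give a short elementary proof, based on diagonalising the squaring map $g\mapsto g^2$. It shows that the module attached to a functor consists of the vectors that are doubled when any one free generator is squared. The same calculation gives Powell's equivalences for analytic contravariant functors and for bifunctors, with their symmetric monoidal structures.

## 1. The theorem

Let $k$ be a field of characteristic zero. Let $\mathbf{gr}$ be the category of finitely generated free groups, and $\Gamma_n$ the free group on $x_1,\dots,x_n$. Until §5, "functor on $\mathbf{gr}$" means a covariant functor to $k$-vector spaces. No finiteness is assumed.

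**Polynomial functors.** Let $r_i$ be the endomorphism of $G*\Gamma_{d+1}$ that sends $x_i$ to $1$ and fixes $G$ and the other $x_j$. The $r_i$ are commuting idempotents, so
$$\varepsilon_G=(1-r_1)\cdots(1-r_{d+1})$$
projects $F(G*\Gamma_{d+1})$ onto the common kernel of the $r_i$. This kernel is the iterated difference $\delta^{d+1}F(G)$.

The functor $F$ has *degree $\le d$* if every $\varepsilon_G$ acts as zero. Such functors form a category $\mathcal F_d$, closed under subfunctors and colimits. The inclusion of $\mathcal F_d$ has left adjoint $q_dF=F/R_dF$, where $R_dF$ is the subfunctor generated by all the subspaces $\delta^{d+1}F(G)$.

**Towers.** A *pro-polynomial functor*, or *tower*, is a sequence $\cdots\to F_1\to F_0$ with $F_d\in\mathcal F_d$, whose maps induce isomorphisms $q_dF_{d+1}\cong F_d$. Towers form a category $\mathcal T$. Since $q_d$ preserves colimits, colimits in $\mathcal T$ exist and are computed levelwise. Every functor $F$ gives a tower $q_\bullet F$. The tensor product of towers is
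$$(F\mathbin{\bar\otimes}F')_d=q_d(F_d\otimes F'_d).$$

Let $P(G)=k[G]$, with product $\mu$ and coproduct $\Delta g=g\otimes g$. The *Mal'cev functor* $\mathfrak m$ is the tower of primitives of $q_\bullet P$:
$$\mathfrak m_d(G)=\{p\in q_dP(G):\ \Delta p=p\otimes1+1\otimes p\ \text{ in } q_d(P\otimes P)(G)\}.$$
It is a Lie algebra in $\mathcal T$ under the commutator. We check in §§2–3 that these definitions make sense.

**The Lie PROP.** The linear category $\mathsf L=\mathbf{Cat}\,\mathfrak{Lie}$ has objects $0,1,2,\dots$. The space $\mathsf L(s,t)$ is the *multilinear part* (degree one in each $X_i$) of $\mathrm{Lie}(X_1,\dots,X_s)^{\otimes t}$, where $\mathrm{Lie}$ denotes the free Lie algebra. Composition is substitution.

Left and right $\mathsf L$-modules are covariant and contravariant linear functors on $\mathsf L$. The Lie algebra $\mathfrak m$ defines a left module $\underline{\mathfrak m}:s\mapsto\mathfrak m^{\bar\otimes s}$ in $\mathcal T$. Right modules carry the convolution product $\odot$, which extends $\mathsf L(-,s)\odot\mathsf L(-,t)=\mathsf L(-,s+t)$ by colimits in each variable.

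Finally, let $\sigma_i$ be the endomorphism of $\Gamma_s$ that squares $x_i$ and fixes the other generators. Put
$$\Lambda_sF=\{v\in F(\Gamma_s):\ \sigma_iv=2v\ \text{ for } i=1,\dots,s\}.$$

**Theorem A.** *The functors*
$$H=\operatorname{Hom}_{\mathcal T}(\underline{\mathfrak m},-):\mathcal T\to\mathrm{Mod}\text{-}\mathsf L,\qquad T=-\otimes_{\mathsf L}\underline{\mathfrak m}:\mathrm{Mod}\text{-}\mathsf L\to\mathcal T$$
*are mutually inverse symmetric monoidal equivalences. They identify $\mathcal F_d$ with the modules that vanish in arities above $d$. Moreover,*
$$H(F)(s)\cong\Lambda_sF_d\qquad\text{for every } d\ge s.\tag{1}$$

### Previous work

Apart from formula (1), this is Powell's theorem [P2, Theorem 1 and §8], stated there for $k=\mathbb Q$. His proof is the only one I know. It shows that the $\mathfrak m^{\bar\otimes s}$ are small projective generators, computes the maps between them, and applies Freyd's Morita theorem. To do so it uses:

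- the structure theory of the polynomial filtration from [PV], including the exactness of $q_d$ on polynomial functors and the description of the homogeneous layers;
- the identification of the Passi filtration from [DPV];
- Quillen's theory of complete Hopf algebras and of the Mal'cev completion of nilpotent groups [Q], to split $\mathfrak m$ off $q_\bullet P$;
- an analysis of projective covers, cross-effects and associated graded objects, ending in a dimension count.

Earlier, Powell [P1] proved the contravariant analogue, and the covariant statement for functors of finite length. He gave two proofs, one by Koszul duality and one by the Poincaré–Birkhoff–Witt theorem, both using Ext computations in the functor category. Arone [A] proved a related theorem for functors to a stable $\infty$-category. Katada [K] extended the contravariant adjunction to Jacobi diagrams in handlebodies, and reports that M. Kim independently did so and proved the resulting equivalence.

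### What is new

The new contributions are the proof and formula (1), on which it rests. We keep Powell's Morita-theoretic outline, but replace the four ingredients above by direct calculations with the identities
$$\log g^2=2\log g,\qquad g=\exp\log g.$$
Beyond linear algebra and basic category theory, the only result we quote is the textbook theorem of Witt and Friedrichs [R, Theorems 0.5 and 1.4]:

> **(WF)** In characteristic zero, $\mathrm{Lie}(X_1,\dots,X_r)$ maps isomorphically onto the primitive elements of the free associative algebra $k\langle X_1,\dots,X_r\rangle$, for the coproduct in which the $X_i$ are primitive.

Theorem A is proved in §§2–4. In §5 we deduce Theorems 2 and 3 of [P2] from the same calculation, without appeal to [P1].

Several ideas are borrowed. Diagonalising $\mu\Delta$ is the classical construction of the Eulerian decomposition of a Hopf algebra; see Patras [Pa] and Cartier [C]. The coordinates in Lemma 2 are the exponential form of the Magnus expansion. Powell also uses $\log x$ to split off $\mathfrak m$. The definition of $\Lambda_s$ imitates the multilinear weight space of Schur–Weyl theory.

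## 2. Truncated group algebras

**Lemma 1.** *For all functors $F,F'$ on $\mathbf{gr}$, the map $q_d(F\otimes F')\to q_d(q_dF\otimes q_dF')$ is an isomorphism.*

*Proof.* By symmetry it suffices to show that $R_dF\otimes F'\subset R_d(F\otimes F')$. The space $R_dF(G')$ is spanned by the elements $f_*v$, with $v\in\delta^{d+1}F(G)$ and $f:G*\Gamma_{d+1}\to G'$. Given $w\in F'(G')$, push $v$ and $w$ forward to $G'*G*\Gamma_{d+1}$. There every $r_i$ kills $v\otimes w$, so $v\otimes w$ lies in $R_d(F\otimes F')$. So does its image $f_*v\otimes w$ under $(\mathrm{id},f)$. ∎

Hence $F\mathbin{\bar\otimes}F'$ is a tower, $\bar\otimes$ inherits its associativity and symmetry from $\otimes$, and $q_\bullet$ is symmetric monoidal. Also, $\bar\otimes$ preserves colimits in each variable.

Fix $d$. For $n\ge0$ put
$$A_n(G)=k[G^n]/I^{d+1},$$
where $I$ is the augmentation ideal of $k[G^n]=k[G]^{\otimes n}$. In this algebra $\log$ and $\exp$ are finite sums on $1+I$ and $I$ respectively.

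**Lemma 2.** *Setting $X_i=\log x_i$ in each tensor factor gives an isomorphism of algebras*
$$A_n(\Gamma_r)\cong k\langle X_1,\dots,X_r\rangle^{\otimes n}\big/(\text{total degree}>d).\tag{2}$$
*Moreover $A_n=q_d(P^{\otimes n})$. For $F\in\mathcal F_d$, evaluation at $x_1\otimes\cdots\otimes x_n$ gives*
$$\operatorname{Hom}(A_n,F)\cong F(\Gamma_n).\tag{3}$$

*Proof.* By the universal properties of free groups and free algebras, $x_i\mapsto\exp X_i$ and $X_i\mapsto\log x_i$ define homomorphisms between the two sides of (2). They are mutually inverse.

Apply (2) to the free group $G*\Gamma_{d+1}$. A monomial of degree $\le d$ omits one of $X_1,\dots,X_{d+1}$. It is therefore fixed by some $r_i$ and killed by $\varepsilon_G$. So $A_n\in\mathcal F_d$, that is, $R_d(P^{\otimes n})\subset I^{d+1}$.

Conversely, write $g^{(i)}\in G^n$ for $g$ placed in the $i$th factor. The ideal $I^{d+1}$ is spanned by the products
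$$h\,(g_1^{(i_1)}-1)\cdots(g_{d+1}^{(i_{d+1})}-1),\qquad h\in G^n,\ g_j\in G.$$
Replacing each $g_j$ by a new generator $x_j$ gives an element of $P^{\otimes n}(G*\Gamma_{d+1})$ that is killed by every $r_j$. The original product is its image under $x_j\mapsto g_j$, so it lies in $R_d(P^{\otimes n})$.

Finally, $P^{\otimes n}=k[\operatorname{Hom}(\Gamma_n,-)]$, so (3) is the Yoneda lemma. ∎

In the coordinates (2), $\sigma_i$ doubles $X_i$ and fixes the other variables. Since the powers of $2$ are distinct in $k$,
$$\Lambda_sA_n\ \text{ is the multilinear part of }\ A_n(\Gamma_s).\tag{4}$$

## 3. Squaring

**Lemma 3.** *Let $E_a(G)\subset A_1(G)$ be the span of the elements $(\log g)^a$, $g\in G$. Then $A_1=\bigoplus_{a\ge0}E_a$ and $E_1=\mathfrak m_d$.*

*Proof.* Consider the linear operator $\psi=\mu\Delta$ on $A_1(G)$. It sends each $g\in G$ to $g^2$, and hence sends $f(g)$ to $f(g^2)$ for every polynomial $f$. Therefore
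$$\psi\big((\log g)^a\big)=(\log g^2)^a=2^a(\log g)^a.$$
The $E_a$ span $A_1$, because $g=\sum_a(\log g)^a/a!$. So their sum is direct, and $E_a=\ker(\psi-2^a)$.

The element $\log g$ is primitive, since $\log(g\otimes g)=\log g\otimes1+1\otimes\log g$. A primitive element $p$ satisfies $\psi p=2p$. Thus
$$E_1\subset\mathfrak m_d\subset\ker(\psi-2)=E_1.\qquad∎$$

The decomposition is natural in $G$ and compatible with changing $d$. So $\mathfrak m$ is a direct summand of $q_\bullet P$, and in particular is a tower. It is a Lie subalgebra because commutators of primitives are primitive.

By Lemma 1,
$$M_s:=(\mathfrak m^{\bar\otimes s})_d=q_d(\mathfrak m_d^{\otimes s})\quad\text{is a direct summand of}\quad q_d(A_1^{\otimes s})=A_s.$$
By (3), the functor $\operatorname{Hom}(M_s,-)$ on $\mathcal F_d$ is then a direct summand of evaluation at $\Gamma_s$. So it is exact and preserves colimits.

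By Lemma 3, $M_s(G)$ is spanned by the tensors $\log g_1\otimes\cdots\otimes\log g_s$. In other words, the functor $M_s$ is generated by the single element
$$u_s=X_1\otimes\cdots\otimes X_s\in\Lambda_sM_s.$$
In particular $M_s=0$ for $s>d$.

**Proposition 4.**

(a) *For $F\in\mathcal F_d$, evaluation at $u_s$ is an isomorphism $\operatorname{Hom}(M_s,F)\cong\Lambda_sF$.*

(b) *Each $A_n$ is a direct summand of a finite direct sum of functors $M_s$.*

(c) *For $s\le d$, the action map $\mathsf L(s,t)\to\operatorname{Hom}(M_s,M_t)$ is bijective.*

(d) *For $s\le d$ and $F\in\mathcal F_{d+1}$, the map $\Lambda_sF\to\Lambda_sq_dF$ is bijective.*

*Proof.* Parts (a) and (b) come from expanding the generator of $A_n$:
$$x_1\otimes\cdots\otimes x_n=\sum_{a_1+\dots+a_n\le d}\frac{X_1^{a_1}\otimes\cdots\otimes X_n^{a_n}}{a_1!\cdots a_n!}.\tag{5}$$

(a) Evaluation is injective because $u_s$ generates $M_s$. Given $v\in\Lambda_sF$, let $\phi:A_s\to F$ correspond to $v$ under (3). Applying $\phi$ to (5) writes $v$ as a sum of terms on which $(\sigma_1,\dots,\sigma_s)$ acts by the distinct tuples of scalars $(2^{a_1},\dots,2^{a_s})$. On $v$ it acts by $(2,\dots,2)$. Joint eigenspaces are independent, so $v=\phi(u_s)$.

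(b) Given $(a_1,\dots,a_n)$ with sum $s\le d$, multiply consecutive blocks of $a_1,\dots,a_n$ tensor factors, an empty block giving $1$. This defines a natural map $M_s\subset A_s\to A_n$ whose image contains $X_1^{a_1}\otimes\cdots\otimes X_n^{a_n}$. By (5), the sum of these maps hits the generator of $A_n$. By (3), a preimage of that generator defines a section.

(c) In the coordinates (2), $\Delta$ is the degree-preserving algebra map for which the $X_i$ are primitive. By (WF), $\mathfrak m_d(\Gamma_s)$ is the part of $\mathrm{Lie}(X_1,\dots,X_s)$ of degree $\le d$. Hence $M_t(\Gamma_s)$ is the part of $\mathrm{Lie}(X_1,\dots,X_s)^{\otimes t}$ of degree $\le d$. By (4), $\Lambda_sM_t=\mathsf L(s,t)$. The action of $\theta\in\mathsf L(s,t)$ sends $u_s$ to $\theta(X_1,\dots,X_s)=\theta$. So the action map is inverse to the isomorphism in (a).

(d) By (a) at levels $d+1$ and $d$, both sides preserve colimits in $F$. By (3) at level $d+1$, every $F\in\mathcal F_{d+1}$ is the cokernel of a map between direct sums of functors $q_{d+1}(P^{\otimes n})$. For such a functor, (4) identifies both sides with the multilinear part of $k\langle X_1,\dots,X_s\rangle^{\otimes n}$. ∎

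## 4. Proof of Theorem A

By Proposition 4(a), a morphism of towers $\mathfrak m^{\bar\otimes s}\to F$ is a compatible family of elements of the spaces $\Lambda_sF_d$. By 4(d), this inverse system is constant for $d\ge s$. This proves (1), and shows that $H$ preserves colimits.

Next, a complex $C$ of towers is levelwise exact if and only if $H(C)$ is exact. Indeed, by (1), exactness of $H(C)$ means that $\operatorname{Hom}(M_s,C_d)$ is exact for all $d$ and $s$; for $s>d$ this complex is zero. Each $M_s$ is a summand of $A_s$, so by 4(b) this is equivalent to exactness of all the complexes $\operatorname{Hom}(A_n,C_d)=C_d(\Gamma_n)$. In particular, $H$ reflects isomorphisms.

The functor $T$ is left adjoint to $H$. By (1) and 4(c), the unit $N\to HTN$ is an isomorphism for $N=\mathsf L(-,t)$. Both functors preserve colimits, so the unit is an isomorphism for every $N$. By the triangle identity, $H$ sends the counit $THF\to F$ to an isomorphism. Hence the counit is an isomorphism, and $H$ and $T$ are inverse equivalences. It follows also that $\mathcal T$ is abelian, with exactness tested levelwise.

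The functor $s\mapsto\mathfrak m^{\bar\otimes s}$ is symmetric monoidal, and $T$ is its extension by colimits. Since $\odot$ and $\bar\otimes$ preserve colimits in each variable, $T$ is symmetric monoidal, and so is its inverse.

Finally, if $F\in\mathcal F_d$ and $s>d$, then $H(q_\bullet F)(s)=\Lambda_sF=\operatorname{Hom}(M_s,F)=0$. Conversely, let $F$ be a tower such that $H(F)$ vanishes above arity $d$. By (1), $H$ sends $F\to q_\bullet(F_d)$ to an isomorphism, so $F\cong q_\bullet(F_d)$. ∎

## 5. Contravariant functors and bifunctors

This section is not needed for Theorem A. It shows that Proposition 4 also gives Powell's other two equivalences.

Let $\mathcal E$ be either the category of vector spaces or $(\mathrm{Mod}\text{-}\mathsf L,\odot)$. A functor $K:\mathbf{gr}^{\mathrm{op}}\to\mathcal E$ has *degree $\le d$* if every $\varepsilon_G$ acts as zero. Let $p_dK$ be the largest subfunctor of degree $\le d$. The functor $K$ is *analytic* if $K=\bigcup_dp_dK$.

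Define a functor $U:\mathbf{gr}^{\mathrm{op}}\to\mathrm{Mod}\text{-}\mathsf L$ by
$$U(\Gamma)=H\big(q_\bullet k[\operatorname{Hom}(\Gamma,-)]\big).$$
By (1) and (4), $U(\Gamma_n)(s)$ is the multilinear part of $k\langle X_1,\dots,X_s\rangle^{\otimes n}$. The map $M_s\to A_n$ corresponding to $w$ sends $p_1\otimes\cdots\otimes p_s$ to $w(p_1,\dots,p_s)$; this holds for $p_i=\log g_i$ by naturality, and hence in general. So $\mathsf L$ acts by substitution. The category $\mathbf{gr}^{\mathrm{op}}$ acts through the Hopf algebra operations of $k\langle X_1,\dots,X_s\rangle$, the enveloping algebra of the free Lie algebra. Thus $U$ is the functor denoted $\Phi U\mathfrak{Lie}$ in [P2].

To describe the convolution of left modules, index arities by finite sets. The category $\mathsf L$ is generated by bijections and by the morphisms $b_{ij}$ that bracket two inputs $i,j$ into one, labelled $*$. One sets
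$$(N\odot N')(Z)=\bigoplus_{Z=S\sqcup S'}N(S)\otimes N'(S').$$
Here $b_{ij}$ acts through $N$ if $i,j\in S$, through $N'$ if $i,j\in S'$, and by zero otherwise.

**Theorem B.** *The functor $\Psi=U\otimes_{\mathsf L}-$ is a symmetric monoidal equivalence from left $\mathsf L$-modules in $\mathcal E$ to analytic functors $\mathbf{gr}^{\mathrm{op}}\to\mathcal E$, with their pointwise tensor product.*

For vector spaces this is the main theorem of [P1], restated as [P2, Theorem 2]. For $\mathcal E=\mathrm{Mod}\text{-}\mathsf L$, combining it with Theorem A gives [P2, Theorem 3]: the functor $U\otimes_{\mathsf L}(-)\otimes_{\mathsf L}\underline{\mathfrak m}$ is a symmetric monoidal equivalence from $\mathsf L$-bimodules to analytic functors $\mathbf{gr}^{\mathrm{op}}\to\mathcal T$.

*Proof.* **Bounded degree.** Fix $d$. By Lemma 2, $\operatorname{Hom}(A_n,A_m)=A_m(\Gamma_n)$ is the quotient of $k[\operatorname{Hom}(\Gamma_m,\Gamma_n)]$ by the span of the composites $f\varepsilon_Gh$. So functors $\mathbf{gr}^{\mathrm{op}}\to\mathcal E$ of degree $\le d$ are the same as linear functors to $\mathcal E$ from the full subcategory $\{A_n\}$ of $\mathcal F_d$. By 4(c), left modules vanishing above arity $d$ are the same as linear functors from the full subcategory $\{M_s\}$.

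These two subcategories have the same closure under finite sums and direct summands, by 4(b) and because $M_s$ is a summand of $A_s$. Linear functors to $\mathcal E$, and their natural transformations, extend essentially uniquely to this closure. So the two functor categories are equivalent.

The extension of a module $N$ is $Q\mapsto\operatorname{Hom}(M_\bullet,Q)\otimes_{\mathsf L}N$. Its value at $A_n$ is $\Psi N(\Gamma_n)$, because $\operatorname{Hom}(M_\bullet,A_n)$ is the quotient of $U(\Gamma_n)$ by its arities above $d$, where $N$ vanishes. Thus, for every $d$, $\Psi$ is an equivalence from modules vanishing above $d$ to functors of degree $\le d$.

**Passage to unions.** These equivalences commute with the inclusions as $d$ grows, and hence with the right adjoints of those inclusions. The right adjoints are $p_d$ for functors and, for modules, the submodule $N_{\le d}$ of arities at most $d$.

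A left module is the same as a chain $N_0\subset N_1\subset\cdots$ with $N_d=(N_{d+1})_{\le d}$. An analytic functor is the same as a chain $K_0\subset K_1\subset\cdots$ with $K_d=p_dK_{d+1}$, since the union $K$ of such a chain has
$$p_dK=\bigcup_e(p_dK\cap K_e)=\bigcup_ep_dK_e=K_d.$$
The functor $\Psi$ identifies the two categories of chains and preserves colimits. So it is an equivalence.

**Tensor products.** The space $U(\Gamma_n)(Z)$ has as a basis the $n$-tuples $w$ of words that together use each letter $X_z$, $z\in Z$, exactly once. The object $\Psi N(\Gamma_n)$ is the quotient of $\bigoplus_ZU(\Gamma_n)(Z)\otimes N(Z)$ by relabelling and by the relations
$$\big(\cdots(X_iX_j-X_jX_i)\cdots\big)\otimes a=(\cdots X_*\cdots)\otimes b_{ij}a.\tag{6}$$
Here $a$ is a placeholder for the factor $N(Z)$, so such formulas make sense in either $\mathcal E$.

Let $w|_S$ be obtained from $w$ by deleting the letters outside $S$. Define $\Psi(N\odot N')\to\Psi N\otimes\Psi N'$, on the summand $N(S)\otimes N'(S')$, by
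$$w\otimes(a\otimes a')\longmapsto(w|_S\otimes a)\otimes(w|_{S'}\otimes a').$$
This respects (6). If $i,j$ lie in the same part, the relation becomes a relation in that factor. Otherwise both sides go to zero. The map is natural in $\Gamma_n$, because $w\mapsto w|_S\otimes w|_{S'}$ is a multihomogeneous component of the coproduct induced by the diagonal of $\operatorname{Hom}(\Gamma_n,-)$.

Componentwise concatenation,
$$(w\otimes a)\otimes(w'\otimes a')\longmapsto ww'\otimes(a\otimes a'),$$
also respects (6), and is a section of this map. It is surjective, since in $\Psi(N\odot N')$ relation (6) lets letters of $S$ commute with letters of $S'$. So the map is an isomorphism. Its formula is compatible with associativity, symmetry and the unit, which is concentrated in arity $0$. ∎
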